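\documentclass[a4paper,11pt]{article}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=2.7cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{lemma}{Lemma}
\theoremstyle{remark}
\newtheorem{remark}{Remark}

\newcommand{\E}{\mathbb{E}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\QQ}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\one}{\mathbf{1}}
\newcommand{\eu}{\mathrm{e}}
\newcommand{\eps}{\varepsilon}

\title{Synchronization and localization of edge-reinforced\\ random walks with mean-field interaction}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
We consider $N$ edge-reinforced random walks on a graph. Each walker has its own edge weights, which grow by $1$ when it crosses an edge and by $\rho\in(0,1)$ when another walker does. On a path with two edges this is the mean-field system of P\'olya urns of Dai Pra, Louis and Minelli. On every finite graph we show that the occupation measures of the walkers converge almost surely to a common limit. On graphs of bounded degree, such as $\Z^d$, we show that the walkers are exponentially localized and synchronize, with probability tending to one as the initial weight tends to zero. If each walker learns of the others' moves only when it is at the origin, almost sure synchronization holds on any graph exactly when a single edge-reinforced walk is recurrent.
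\end{abstract}

\section{Introduction}

Reinforcement makes each component of a random system settle on a habit, selected by its own early history. Interaction may force different components to settle on the same habit, and the system is then said to \emph{synchronize}.

The basic example is due to Dai Pra, Louis and Minelli \cite{DLM}. They take $N$ P\'olya urns, each of which draws from the pooled content of all urns with probability $\alpha$ and from its own content otherwise. For every $\alpha>0$ the compositions of the urns have a common almost sure limit. The result has been extended to fluctuations, to other step sizes and to networks of urns \cite{CDM,CDLM,ACG}. In these works each component draws from a fixed finite set with probabilities that are linear in the state, and a weighted average of the components is a martingale.

The spatial counterpart of the P\'olya urn is the \emph{edge-reinforced random walk} (ERRW) of Coppersmith and Diaconis. It chooses among the adjacent edges in proportion to their weights. All weights start at $a>0$, and each crossing adds $1$. The walk is exponentially localized on graphs of bounded degree when $a$ is small \cite{ACK,ST}, and it is recurrent on $\Z^2$ for all $a$ \cite{SZ}. On $\Z^d$, $d\ge3$, it passes from recurrence to transience at a critical value $a_c(d)\in(0,\infty)$ \cite{DST,Pou}. All these results rest on \emph{partial exchangeability} \cite{DF}: the probability of a path depends only on its starting point and its edge counts.

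In this paper we replace the urns of \cite{DLM} by such walks:
\begin{itemize}
\item at time $0$, $N$ walkers are at a vertex $o$, and each gives weight $a$ to every edge;
\item at each time, every walker crosses an adjacent edge chosen in proportion to its own weights;
\item the weight of that edge grows by $1$ for this walker, and by $\rho\in(0,1)$ for the others.
\end{itemize}
The probability of a history now depends on the order in which different walkers cross each edge, so partial exchangeability is lost. The average composition is no longer a martingale either.

We show that an arbitrarily weak interaction still synchronizes the system. On a finite graph the occupation measures of the walkers have a common limit almost surely (Theorem~\ref{th:finite}). Our main result, Theorem~\ref{th:loc}, concerns arbitrary graphs of bounded degree. With probability tending to one as $a\to0$, the walkers stay within distance $\log t$ of $o$ at all large times $t$, and their occupation measures converge to a common limit with exponential tails. We do not prove that this probability equals one for a fixed small $a$.

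We do obtain almost sure results on infinite graphs for a \emph{delayed} version of the model, in which a walker learns of the others' moves only when it is at $o$. This version also reduces to \cite{DLM} on a path with two edges. It synchronizes almost surely if and only if a single ERRW is recurrent (Theorem~\ref{th:delay}). Thus it does so on $\Z$ and $\Z^2$ for every $a$, while on $\Z^d$, $d\ge3$, there is a transition at $a_c(d)$, whatever $N$ and $\rho$.

The proof of Theorem~\ref{th:loc} goes through the delayed model. There each excursion from $o$ is an exact ERRW excursion, and the weights are increased from outside between excursions. The monotonicity theorem of Poudevigne \cite{Pou} turns certain martingales of the ERRW into supermartingales that survive these increases. They show that an edge discovered after $r$ excursions keeps a relative weight close to $1/r$ forever. It follows that two walkers rarely use lightly weighted edges at the same time, and this makes the two models close in total variation over the whole time axis.

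Several edge-reinforced walkers were considered by Kovchegov \cite{Kov}, who proved recurrence for two walkers on $\Z$, and by Gantert, Michel and Reis \cite{GMR}, who treat two walkers on a path with two edges and any number on $\Z$. In both papers the walkers have common weights, which corresponds to $\rho=1$, and both stress that the methods for a single walker are not available. Interacting vertex-reinforced walks on complete graphs are studied in \cite{RPP}. Reinforcement carried out between excursions appears in the ant models of \cite{KMS}.

Section~\ref{sec:model} defines the two models and collects the facts we use about a single walk. Theorems~\ref{th:finite} and~\ref{th:delay} are proved in Section~\ref{sec:sync}, and Theorem~\ref{th:loc} in Section~\ref{sec:loc}.

\section{The model}\label{sec:model}

\subsection{Definition}

Let $G=(V,E)$ be a connected, locally finite, simple graph with at least one edge, and let $o\in V$. We write $|x|$ and $|e|$ for the distance of a vertex or an edge from $o$. Given edge weights $b$, we set $b_x=\sum_{e\ni x}b_e$.

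Fix $N\ge2$, $a>0$ and $\rho\in(0,1)$. Put $\rho_{ii}=1$, $\rho_{ij}=\rho$ for $i\ne j$, and $\theta=1+(N-1)\rho$. Let $X^i_t$ be the position of walker $i$, with $X^i_0=o$, and let $\F_t$ be the history up to time $t$. If $n^i_e(t)$ is the number of crossings of $e$ by walker $i$ up to time $t$, the weights of this walker are
\[
w^i_e(t)=a+\sum_{j=1}^N\rho_{ij}\,n^j_e(t).
\]
Under the law $\PP$, given $\F_t$, the walkers move independently, and walker $i$ crosses an edge $e\ni X^i_t$ with probability proportional to $w^i_e(t)$.

The law $\QQ$ of the \emph{delayed model} is defined in the same way, with $w^i_e(t)$ replaced by
\[
\hat w^i_e(t)=a+n^i_e(t)+\rho\sum_{j\ne i}n^j_e(s),\qquad s=\max\{s'\le t:\ X^i_{s'}=o\}.
\]

If $G$ is a path with two edges and centre $o$, then $\PP=\QQ$. The choices made at even times then follow the urn scheme of \cite{DLM}, with $\alpha=\rho N/\theta$ and an initial mass $a/(2\theta)$ of each colour.

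\subsection{Basic properties}\label{sec:basic}

We denote by $P^b_x$ the law of a single ERRW started at $x$ with initial weights $b$. We say that \emph{the ERRW is recurrent} if it returns to $o$ infinitely often $P^a_o$-almost surely. An \emph{excursion} is a path from $o$ up to its first return to $o$.

\begin{itemize}
\item[(B1)] The weights of different walkers are comparable: $w^i_e\ge\rho\,w^j_e$.

\item[(B2)] Under $\PP$ or $\QQ$, if some vertex is visited infinitely often, then every edge is crossed infinitely often, almost surely. Indeed, at the $m$-th departure from $x$, counting all walkers, each edge at $x$ is chosen with probability at least $a/(a_x+2m+2N)$. The conditional Borel--Cantelli lemma and connectedness give the claim.

\item[(B3)] If $d=b'-b$ has finite support, then $P^b_x$ and $P^{b'}_x$ are equivalent. Indeed, let $e_t$ be the edge crossed at time $t$, and let $w$ be the current weights under $P_x^b$. The logarithm of the likelihood ratio is $\sum_t(d_{e_t}/w_{e_t}-d_{X_t}/w_{X_t})$ plus an absolutely convergent series. This sum is a martingale bounded in $L^2$, since each crossing raises a weight by $1$. So the ratio has a positive limit, and the roles of $b$ and $b'$ can be exchanged.

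\item[(B4)] Let $\gamma$ be a path from $x$ to $z\neq x$ that visits $x$ and $z$ only at its ends, and let $\bar\gamma$ be its reversal. Then
\begin{equation}\label{rev}
b_xP^b_x(\gamma)=b_zP^b_z(\bar\gamma).
\end{equation}
Indeed, if $\gamma$ crosses $e$ exactly $n_e$ times and visits $y$ exactly $n_y$ times, both sides equal
\[
\prod_e\prod_{m<n_e}(b_e+m)\Big/\prod_{y\ne x,z}\ \prod_{m<n_y}(b_y+2m+1).
\]
In particular, for the first excursion,
\begin{equation}\label{hit}
P^b_o(\text{it visits }y)\le b_y/b_o,\qquad P^b_o(\text{it crosses }e)\le 2b_e/b_o .
\end{equation}
For the second bound, replace $e$ by two edges of weight $b_e$ leading to a new vertex.
\end{itemize}

We also use three known results on a single walk.

\begin{itemize}
\item[(K1)] (Sabot and Tarr\`es \cite[Theorems 1 and 2]{ST}.) Let $G$ be finite. Run the ERRW with initial weights $b$ from $o$ in continuous time, crossing each adjacent edge at a rate equal to its current weight $w_e$. Let $T_x$ be the time spent so far at $x$. The limits
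\[
W_{xy}=\lim w_{xy}\,\eu^{-T_x-T_y},\qquad u_x=\lim\,(T_x-T_o)
\]
exist, and the $W_e$ are independent Gamma$(b_e,1)$ variables. Given $W$, the field $u$ has a law $\mu^W$ that does not depend on $b$, and $\int\eu^{u_x}d\mu^W=1$. The discrete walk is a mixture of reversible chains, with conductances $\omega_{xy}=W_{xy}\eu^{u_x+u_y}$. If $G$ is a tree, the variables $\eu^{u_y-u_x}$, with $x$ the parent of $y$, are independent under $\mu^W$. They are inverse Gaussian, and their reciprocals have mean $1+1/W_{xy}$.

\item[(K2)] (Poudevigne \cite[Theorem 6 of the arXiv version]{Pou}, with the description of $\mu^W$ in \cite{STZ}.) For convex $f$, the integral $\int f(\eu^{u_x})\,d\mu^W$ is non-increasing in $W$. Zero weights are allowed if the graph stays connected.

\item[(K3)] (Angel, Crawford and Kozma \cite[Theorem 1 and the proof of Theorem 2]{ACK}.) Suppose that all degrees are at most $\Delta$ and that $a$ is small in terms of $\Delta$. Then the ERRW is recurrent. Let $\pi=(x_0,\dots,x_l)$ be a self-avoiding path with edges $e_1,\dots,e_l$, and let $A_\pi$ be the event that each $x_m$, $m\ge1$, is first entered through $e_m$. If $G$ is finite, then under $P^a_{x_0}$
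\[
\E\big[(\omega_{e_l}/\omega_{e_1})^{1/5}\,\one_{A_\pi}\big]\le(C_\Delta\sqrt a)^{l-1}.
\]
\end{itemize}

Below, $c$ and $C$ are positive constants that may change from line to line.

\section{Synchronization}\label{sec:sync}

\subsection{Finite graphs}

\begin{theorem}\label{th:finite}
Let $G$ be finite. Then $\PP$-almost surely there is a probability vector $(Z_e)_{e\in E}$, with all entries positive, such that $n^i_e(t)/t\to Z_e$ for every walker $i$ and every edge $e$.
\end{theorem}

The proof uses the Poisson equation, as is usual for reinforced walks \cite{Ben}. The point of the next lemma is that it needs no lower bound on the transition probabilities. In this subsection constants may depend on $G,a,N,\rho$.

\begin{lemma}\label{l:poisson}
Fix a walker, omit its index, and put $R_t=\sum_f1/w_f(t)$. Let $\sigma_t:V\to\mathbb R$ be adapted and uniformly bounded, with $\sum_x\sigma_t(x)=0$ and $\sum_tR_t\|\sigma_{t+1}-\sigma_t\|_1<\infty$ almost surely. Then $\sum_t\sigma_t(X_t)/w_{X_t}(t)$ converges almost surely.
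\end{lemma}

\begin{proof}
Let $L_t\phi(x)=\sum_yw_{xy}(t)(\phi(x)-\phi(y))$, and solve $L_t\phi_t=\sigma_t$ with $\phi_t(o)=0$. The electric current through an edge is at most the total strength of the sources. Hence $|\phi_t(x)-\phi_t(y)|\le C/w_{xy}(t)$ for neighbours $x,y$, and $|\phi_t|\le CR_t$. The general term of the series equals
\[
\big[\phi_t(X_t)-\phi_{t+1}(X_{t+1})\big]+\big[\phi_t(X_{t+1})-\E(\phi_t(X_{t+1})|\F_t)\big]+(\phi_{t+1}-\phi_t)(X_{t+1}).
\]
The first terms telescope, and $R_t\to0$ by (B2). The second terms form a martingale bounded in $L^2$, because $\sum_m(a+m)^{-2}<\infty$. For the third, let $L_{t+1}g=\delta_x-\delta_o$ with $g(o)=0$. Then
\[
(\phi_{t+1}-\phi_t)(x)=\langle g,\sigma_{t+1}-\sigma_t\rangle-\sum_f\big(w_f(t+1)-w_f(t)\big)\,\nabla_fg\,\nabla_f\phi_t .
\]
Since $|g|\le R_t$ and $|\nabla_fg|\le1/w_f(t+1)$, this is at most $R_t\|\sigma_{t+1}-\sigma_t\|_1+C(R_t-R_{t+1})$ in absolute value, which is summable.
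\end{proof}

\begin{proof}[Proof of Theorem \ref{th:finite}]
Let $\chi^i_e(t)=n^i_e(t+1)-n^i_e(t)$ and $\bar w_e=\frac1N\sum_iw^i_e$. For any bounded adapted process $g$, the series
\begin{equation}\label{locmart}
\sum_tg(t)\Big[\frac{\chi^i_e(t)}{w^i_e(t)}-\frac{\one\{X^i_t\in e\}}{w^i_{X^i_t}(t)}\Big]
\end{equation}
is a martingale bounded in $L^2$, so it converges.

We first bound the weights from below. Put $S_x(t)=\sum_i\sum_{s<t}\one\{X^i_s=x\}/w^i_x(s)$. By Lemma~\ref{l:poisson} with $\sigma=\delta_x-\delta_y$, every difference $S_x-S_y$ converges. Some vertex has been left at least $t/|V|$ times by time $t$, so $\max_xS_x(t)\ge c\log t$. Hence $S_x(t)\ge c\log t-O(1)$ for every $x$. On the other hand $\sum_i\sum_{s<t}\chi^i_e/w^i_e\le C\log(2+\bar w_e(t))$. By \eqref{locmart} with $g=1$, all weights eventually exceed $t^c$.

The total weight of each walker is $m_t=a|E|+\theta t$. Fix $i$ and $e$, and take
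\[
g(t)=w^i_e(t)/\bar w_e(t),\qquad \sigma_t(x)=g(t)\big(\one\{x\in e\}-w^i_x(t)/m_t\big).
\]
Then $\sum_x\sigma_t(x)=0$ and $\|\sigma_{t+1}-\sigma_t\|_1\le C\log\big(\bar w_e(t+1)/\bar w_e(t)\big)+C/m_t$. These bounds have partial sums $O(\log t)$, while $R_t=O(t^{-c})$, so Lemma~\ref{l:poisson} applies. Adding \eqref{locmart}, we find that
\begin{equation}\label{key}
\sum_t\frac{\chi^i_e(t)-w^i_e(t)/m_t}{\bar w_e(t)}\quad\text{converges almost surely.}
\end{equation}
Multiply by $\theta/N$ and sum over $i$. This shows that $\sum_t\big[(\bar w_e(t+1)-\bar w_e(t))/\bar w_e(t)-\theta/m_t\big]$ converges. Therefore $\bar w_e(t)/m_t$ has a positive limit $Z_e$, and $\sum_eZ_e=1$.

Finally let $y_t=n^i_e(t)/t$ and $\alpha=\rho N/\theta\in(0,1)$, so that $w^i_e(t)/m_t=(1-\alpha)y_t+\alpha Z_e+o(1)$. By \eqref{key} and Kronecker's lemma,
\[
y_t-Z_e=\frac{1-\alpha}{t}\sum_{0<s<t}(y_s-Z_e)+o(1).
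\]
Thus $\limsup|y_t-Z_e|\le(1-\alpha)\limsup|y_t-Z_e|$, and $y_t\to Z_e$.
\end{proof}

\subsection{Arbitrary graphs: the delayed model}\label{sec:delay}

\begin{theorem}\label{th:delay}
For any $G$, $N$, $a$ and $\rho$, the following are equivalent.
\begin{itemize}
\item[(i)] The ERRW on $G$ with initial weight $a$ is recurrent.
\item[(ii)] $\QQ$-almost surely, for every edge $e$, the ratio $w^i_e(t)/w^i_o(t)$ converges to a positive limit that does not depend on $i$.
\end{itemize}
\end{theorem}

We work under $\QQ$ and assume (i) until the proof of the theorem. By (B3) all excursions of all walkers are finite. Number them $k=1,2,\dots$ in order of starting time, breaking ties by label. Excursion $k$ is made by walker $i_k$, starts at time $t_k$, and crosses $e$ exactly $\xi_e(k)$ times. Let $\G_k$ be generated by the first $k$ \emph{entire} excursions. Then $i_k$, $t_k$ and the history up to time $t_k$ are $\G_{k-1}$-measurable. Given $\G_{k-1}$, excursion $k$ is an ERRW excursion with initial weights
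\[
b(k)=w^{i_k}(t_k).
\]
We set
\[
\ell_e(k)=\log\Big(1+\frac{\xi_e(k)}{b_e(k)}\Big),\qquad \ell_o(k)=\log\Big(1+\frac2{b_o(k)}\Big),\qquad
\tilde w^j_e(k)=a+\sum_{m\le k}\rho_{ji_m}\xi_e(m).
\]
The weights $\tilde w^j(k)$ exceed $w^j(t_{k+1})$ only by the contribution of at most $N$ unfinished excursions. For $k>N$, both $b_o(k)$ and $\tilde w^j_o(k)$ lie between $ck$ and $Ck$. In this subsection constants depend only on $N$, $\rho$ and an upper bound for $a_o$.

For $r\ge N$ and an edge $f$, put
\[
S^i_f(r,k)=\sum_{r<m\le k,\ i_m=i}\big(\ell_f(m)-\ell_o(m)\big),\qquad D^i_f(r)=\sup_{k>r}|S^i_f(r,k)|.
\]
The first lemma says that, on its own excursions, a walker reinforces $f$ and $o$ at the same relative rate. The error is governed by the resistance of one path, whatever the other walkers do.

\begin{lemma}\label{l:clock}
Let $r\ge N$ be a stopping time for $(\G_k)$, and let $s>0$.
\begin{itemize}
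\item[(a)] Let $\pi$ be a $\G_r$-measurable path from $o$ whose edges have all been crossed by time $t_{r+1}$. Put $R=\sum_{g\in\pi}1/w^i_g(t_{r+1})$. For $f\in\pi$,
\[
\QQ\big(D^i_f(r)\ge s\,\big|\,\G_r\big)\le C\,\frac{\eu^{CR}-1}{\cosh(cs)-1}.
\]
\item[(b)] For every edge $f$, \ $\QQ\big(\sup_kS^i_f(r,k)\ge s\,\big|\,\G_r\big)\le C\eu^{-cs}$.
\end{itemize}
\end{lemma}

\begin{proof}
Give each excursion the exponential holding times of (K1), and include them in the filtration. Let $T_x$ be the time an excursion spends at $x$. For $f=\{x,y\}$,
\begin{equation}\label{four}
\ell_f-\ell_o=(T_x-T_o)+(T_y-T_o)+(\ell_f-T_x-T_y)-(\ell_o-2T_o).
\end{equation}
Put $\sigma=\rho/4$, and let $Y$ be the exponential of one of the four brackets. We claim that there is a non-increasing function $\Phi$ of the initial weights $b$, with values in $[1,\infty]$, such that
\begin{equation}\label{super}
\E Y\le1,\qquad \E\big[Y^{-\sigma}\Phi(b+\xi)\big]\le\Phi(b),
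\end{equation}
and $\Phi(b)\le\exp(C\sum_{g\in\pi}1/b_g)$ whenever $f\in\pi$ and $b\ge\rho$ on $\pi$.

For $Y=\eu^{T_x-T_o}$, work first in the ball of radius $n$, and put $\Phi_n(b)=\E\,\eu^{-\sigma u_x}$. By the Markov property at the end of the excursion, $\eu^{u_x}=Y\eu^{u'_x}$, where $u'$ is the field for the weights $b+\xi$. So \eqref{super} holds with equalities. Jensen's inequality gives $\Phi_n\ge1$. By (K2), $\Phi_n$ is non-increasing, since Gamma variables increase stochastically with their parameter. Now use (K2) to delete all edges outside a spanning tree in which $o$ is joined to $x$ by edges of $\pi$. This gives
\[
\Phi_n(b)\le\prod_{g\in\pi}\E(1+1/W_g)^\sigma\le\prod_{g\in\pi}(1+C/b_g).
\]
Excursions that stay within distance $n-1$ of $o$ have the same law in the ball and in $G$. By Fatou's lemma, $\Phi=\liminf_n\Phi_n$ has the required properties. The second bracket is identical.

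For the third bracket, the same argument applies with $W_f/b_f$ in place of $\eu^{u_x}$. Here $\Phi(b)=\E(W_f/b_f)^{-\sigma}=b_f^\sigma\,\Gamma(b_f-\sigma)/\Gamma(b_f)$, which is non-increasing and at most $1+C/b_f$ for $b_f\ge\rho$.

For the fourth bracket, $T_o$ is exponential with rate $b_o$, and $b_o\ge\rho$ for the excursions considered. Hence $\E Y=1$ and $\E Y^{-\sigma}=(1+2/b_o)^{-\sigma}(1-2\sigma/b_o)^{-1}\le\eu^{C/b_o^2}$. We take $\Phi(b)=\exp(C\sum_{m\ge0}(b_o+2m)^{-2})\le\eu^{C/b_o}$. This proves the claim.

Let $M$ be the running product of the factors $Y$ over the excursions of walker $i$ with index greater than $r$. Let $b$ be the initial weights of its next excursion. The other walkers can only increase $b$, and so can only decrease $\Phi(b)$. By \eqref{super}, both $M$ and
\[
M^{-\sigma}\Phi(b)+\sigma M-1-\sigma
\]
are supermartingales. The latter starts below $\eu^{CR}-1$ and is at least $M^{-\sigma}+M^\sigma-2\ge0$. The maximal inequality and \eqref{four} give (a). For (b) we need only upper bounds on the first three products, which follow from $\E Y\le1$, and a lower bound on the fourth, for which $\Phi\le C$.
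\end{proof}

The second lemma follows one edge from its discovery onwards. We write $|\pi|$ for the number of edges of a path.

\begin{lemma}\label{l:edge}
There is a constant $K_0\ge1$ with the following property. Let $r\ge N$ be a stopping time for $(\G_k)$. Let $\pi$ be a $\G_r$-measurable path from $o$, with last edge $e$, whose edges have all been crossed by time $t_{r+1}$. Suppose that $\lambda\ge K_0|\pi|$ and $\max_j\tilde w^j_e(r)\le\eu^\lambda$. Then, with conditional probability at least $1-C\eu^{-c\lambda}$ given $\G_r$, the ratios $w^j_e(t)/w^j_o(t)$ converge to a common positive limit, and
\begin{equation}\label{twosided}
\eu^{-C\lambda}\,\frac kr\le w^j_e(t_{k+1})\le\tilde w^j_e(k)\le\eu^{C\lambda}\,\frac kr\qquad\text{for all $k\ge r$ and all $j$.}
\end{equation}
\end{lemma}

\begin{proof}
\emph{Step 1: crude bounds.} In Lemma~\ref{l:clock}(a) we have $R\le|\pi|/\rho$. If $K_0$ is large, then outside an event of conditional probability $C\eu^{-c\lambda}$ we have $D^i_f(r)\le\lambda$ for all $i$ and all $f\in\pi$. We assume this from now on.

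Let $r\le k'\le k$. The sum of $\ell_o$ over $(k',k]$ is at least $c\log(k/k')$. So for some walker the sum of $\ell_f$ over its own excursions in this range is at least $c\log(k/k')-2\lambda$. The last of them contributes at most $2\lambda+C$, and the others take place during $[t_{k'+1},t_{k+1}]$. With (B1), this gives
\begin{equation}\label{grow}
w^j_f(t_{k+1})\ge\eu^{-C\lambda}(k/k')^c\,w^j_f(t_{k'+1})\qquad(f\in\pi).
\end{equation}
Also $\log\big(\tilde w^j_e(k)/\tilde w^j_e(k-1)\big)\le\ell_e(k)/\rho$ by (B1). Therefore
\begin{equation}\label{crude}
\rho\le w^j_e(t_{k+1})\le\tilde w^j_e(k)\le\eu^{C\lambda}(k/r)^C .
\end{equation}

\emph{Step 2: fine bounds.} Let $B_l=(2^lr,2^{l+1}r]$. By \eqref{grow} there is a constant $\gamma\in(0,1)$ such that, for $l\ge l_0=\lceil C\lambda\rceil$, the resistance $R$ of $\pi$ at index $2^lr$ is at most $2^{-4\gamma l}$. Apply Lemma~\ref{l:clock}(a) at each of these indices. Outside a further event of probability at most $C\sum_{l\ge l_0}2^{-2\gamma l}\le C\eu^{-c\lambda}$,
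\begin{equation}\label{fine}
D^i_e(2^lr)\le2^{-\gamma l}\qquad\text{for all $l\ge l_0$ and all $i$.}
\end{equation}
The rest of the proof is deterministic.

If $m\in B_{l'}$ with $l'\ge l_0$, then $\xi_e(m)\le C2^{-\gamma l'}b_e(m)$ by \eqref{fine}. If $m\le2^{l_0}r$, then $\xi_e(m)\le\eu^{C\lambda}$ by \eqref{crude}. In both cases \eqref{grow} yields $\xi_e(m)\le\eu^{C\lambda}2^{-cl}w^j_e(t_k)$ whenever $m\le k\in B_l$. So there are $l_1=O(\lambda)$, with $l_1\ge l_0$, and $\delta_l=2^{-cl}\ge2^{-\gamma l}$, such that
\begin{equation}\label{close}
w^j_e(t_k)\le\tilde w^j_e(k-1)\le\tilde w^j_e(k)\le(1+\delta_l)\,w^j_e(t_k)\qquad(k\in B_l,\ l\ge l_1).
\end{equation}
The same holds with $o$ in place of $e$. Put
\[
\zeta_k=\frac{\xi_e(k)}{\tilde w^{i_k}_e(k-1)}-\frac2{\tilde w^{i_k}_o(k-1)} .
\]
On $B_l$ we have $\zeta_k=\ell_e(k)-\ell_o(k)+O\big(\delta_l(\ell_e(k)+\ell_o(k))\big)$, and the sum of $\ell_e+\ell_o$ over $B_l$ is bounded. Hence, for each walker, the partial sums of $\zeta_k$ over its own excursions in $B_l$ are $O(\delta_l)$.

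\emph{Step 3: averaging.} Let $z^j(k)=\tilde w^j_e(k)/\tilde w^j_o(k)$. With $i=i_k$, we have the exact recursion
\[
z^j(k)=z^j(k-1)+\frac{2\rho_{ji}}{\tilde w^j_o(k)}\big(z^i(k-1)-z^j(k-1)\big)+\zeta_k\,\frac{\rho_{ji}\,\tilde w^i_e(k-1)}{\tilde w^j_o(k)} .
\]
Write it as $z(k)=A_kz(k-1)+\zeta_kg^{i_k}_k$, where $A_k=I+O(1/k)$ is a stochastic matrix. Let $k_0=2^lr$ with $l\ge l_1$, and let $k\in B_l$. On $B_l$ the weights $\tilde w_e$ and $\tilde w_o$ are monotone and grow by a bounded factor. So, for fixed $i$, the sequence $m\mapsto A_k\cdots A_{m+1}g^i_m$ has supremum and total variation $O(\max_jz^j(k_0))$ on $(k_0,k]$. Summing by parts for each $i$ gives
\begin{equation}\label{block}
z(k)=A_k\cdots A_{k_0+1}\,z(k_0)+O\big(\delta_l\max_jz^j(k_0)\big).
\end{equation}
The coordinates of $z$ are comparable. Hence, in block $l$, $\log\max_jz^j$ increases by at most $C\delta_l$ and $\log\min_jz^j$ decreases by at most $C\delta_l$. Enlarging $l_1$ by a constant if necessary, we see that $z$ stays within a bounded factor of its value at $2^{l_1}r$. Together with \eqref{crude} and \eqref{close}, this proves \eqref{twosided}.

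Some walker $i$ makes at least a fraction $1/N$ of the excursions in $B_l$. Each of them puts mass at least $c/k$ in column $i$ of every row of $A_k$, and products of diagonal entries over $B_l$ are bounded below. So column $i$ of the product over $B_l$ is bounded below by a positive constant. By \eqref{block}, each block multiplies $\max_jz^j-\min_jz^j$ by at most $1-c$, up to an error $O(\delta_l\max_jz^j)$. Thus all $z^j(k)$ have the same positive limit. By \eqref{close} and monotonicity of the weights, so do the ratios $w^j_e(t)/w^j_o(t)$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:delay}]
Assume (i). By (B2) every edge is crossed, so
\begin{equation}\label{re}
r_e=\min\{k:\ e\text{ has been crossed by time }t_{k+1}\}
\end{equation}
is a finite stopping time, and $r_e\ge N$. Apply Lemma~\ref{l:edge} with $r=r_e$ and let $\lambda\to\infty$. This gives (ii).

Now suppose that (i) fails. By (B3), the ERRW has positive probability of never returning to $o$. Under $\QQ$ the first excursions of the $N$ walkers are independent, so with positive probability none of them returns. On this event all edge counts are finite by (B2), and $w^i_o$ is the same for all $i$. Since $w^i_e-w^j_e=(1-\rho)(n^i_e-n^j_e)$, statement (ii) would force all walkers to have the same final counts. Given the event, the count vectors are independent and identically distributed. They are not deterministic: by (B3), an escaping walk can cross its second edge arbitrarily many times. So (ii) fails.
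\end{proof}

\section{Localization}\label{sec:loc}

Let $\mathcal L$ be the event that $|X^i_t|\le\log t$ for all $i$ and all large $t$, and that there is a probability vector $(Z_e)_{e\in E}$ with
\[
Z_e>0\ \text{ for all }e,\qquad \sup_eZ_e\,\eu^{|e|}<\infty,\qquad \lim_{t\to\infty}\sum_e\Big|\frac{n^i_e(t)}t-Z_e\Big|=0\ \text{ for all }i.
\]
On $\mathcal L$ every walker crosses every edge with positive frequency, and the frequencies are the same for all walkers.

\begin{theorem}\label{th:loc}
Fix $\Delta$, $N$ and $\rho\in(0,1)$. Uniformly over all graphs with degrees at most $\Delta$:
\begin{itemize}
\item[(a)] there is $a_0>0$ such that $\QQ(\mathcal L)=1$ for all $a\le a_0$;
\item[(b)] as $a\to0$, the total variation distance between the laws $\PP$ and $\QQ$ of the entire process tends to $0$. In particular $\PP(\mathcal L)\to1$.
\end{itemize}
\end{theorem}

In this section $a\le1$ is small enough for (K3), and we keep the notation of Section~\ref{sec:delay}. Constants depend only on $\Delta$, $N$ and $\rho$. We need three lemmas.

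\begin{lemma}\label{l:depth}
For every $\eta>0$ there are $a_\eta>0$ and $C_\eta$ such that the following holds for $a\le a_\eta$ and $r\ge1$, with $\QQ$-probability at least $1-C_\eta/r$. Whenever one of the first $r$ excursions is at a vertex, that vertex is joined to $o$ by a path of at most $\eta\log r$ edges that have already been crossed.
\end{lemma}

\begin{proof}
In the notation of (K3), we first show that
\begin{equation}\label{ack}
P^a_{x_0}\big(A_\pi,\ x_l\text{ is reached before returning to }x_0\big)\le2(Ca^{1/4})^{l-1}.
\end{equation}
By exhaustion we may assume that $G$ is finite. Given $\omega$, the expected number of steps from $x_{l-1}$ to $x_l$ before the return is $\omega_{e_l}/\omega_{x_0}\le\omega_{e_l}/\omega_{e_1}$. Use this bound when $\omega_{e_l}/\omega_{e_1}\le a^{(l-1)/4}$. On the complement use (K3) and Markov's inequality. This proves \eqref{ack}.

Let $V_k$ be the set of vertices visited by time $t_k$. For $x\in V_k$, let $d_k(x)$ be its distance from $o$ along the edges crossed by that time. Suppose that excursion $k$ visits some $z\notin V_k$. Read its trajectory backwards from its first visit to $z$, until it meets $V_k$ at a vertex $x$. Let $\pi$ be the path from $z$ to $x$ formed by the first-entry edges of this reversed trajectory. Give the pair $(k,z)$ the label $d_k(x)+|\pi|$. From that visit on, $z$ is joined to $o$ by a crossed path no longer than the label.

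Let $\Lambda=\eu^{2/\eta}$, and let $\Psi_k$ be $1$ plus the sum of $\Lambda^{\text{label}}$ over all pairs $(m,z)$ with $m\le k$. Then $\sum_{x\in V_k}\Lambda^{d_k(x)}\le\Psi_{k-1}$.

Every edge with an endpoint outside $V_k$ has weight $a$ in $b(k)$. By \eqref{rev} and \eqref{ack}, a given path $\pi$ of length $l$ therefore occurs with conditional probability at most
\[
\frac{a\Delta}{b_o(k)}\cdot2(Ca^{1/4})^{l-1}.
\]
At most $\Delta^l$ such paths end at a given $x$. If $a$ is so small that $C\Delta\Lambda a^{1/4}\le1/2$, summing over $x$ and $\pi$ gives
\[
\E(\Psi_k|\G_{k-1})\le\Big(1+\frac{Ca\Lambda}{b_o(k)}\Big)\Psi_{k-1}.
\]
We always have $b_o(k)\ge a$, and $b_o(k)\ge ck$ for $k>N$. So $\E\Psi_r\le C_\eta r$ for small $a$. A label larger than $\eta\log r$ forces $\Psi_r>r^2$, and Markov's inequality concludes.
\end{proof}

Set $\eps=1/200$. Given an integer $r_0$, we write $\bar k=\max(k,r_0)$. Recall the discovery index $r_e$ from \eqref{re}.

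\begin{lemma}\label{l:good}
There are $\eta\in(0,1/4]$ and $a_0>0$ with the following property. Let $a\le a_0$, and let $r_0$ exceed a constant. Outside the event that one of the first $N$ excursions is longer than $\log r_0$, and outside an event of $\QQ$-probability at most $Cr_0^{-c}$, the following hold.
\begin{itemize}
\item[(i)] The first $k$ excursions stay in the ball of radius $2\eta\log\bar k$, which meets at most $\bar k^\eps$ edges. Each edge $e$ is the last edge of a path $\pi_e$ from $o$ with $|\pi_e|\le2\eta\log\bar r_e$ and $r_f\le r_e$ for all $f\in\pi_e$.
\item[(ii)] If $r_e\ge k$, then $\xi_e(k)\le\bar k^\eps$.
\item[(iii)] For every $e$, the ratios $w^j_e(t)/w^j_o(t)$ have a common positive limit, and
\[
\bar r_e^{\,-\eps}\,k/r_e\le w^j_e(t_{k+1})\le\tilde w^j_e(k)\le\bar r_e^{\,\eps}\,k/r_e\qquad(k\ge r_e).
\]
\item[(iv)] For $k\ge r_0$, excursion $k$ has length at most $k^{1/10}$.
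\end{itemize}
\end{lemma}

\begin{proof}
Let $r$ range over $r_0,2r_0,4r_0,\dots$, and put $\lambda=K\eta\log r$. We choose $K$ large, then $\eta$ small, then $a_0\le a_\eta$, and finally take $r_0$ large. The ball of radius $2\eta\log r$ meets at most $r^{C\eta}$ edges, so Lemma~\ref{l:depth} gives (i).

Apply Lemma~\ref{l:clock}(b) to each edge of this ball and each block of indices $(2^mN,2^{m+1}N]$ that starts below $r$. The sum of $\ell_o$ over a block is bounded. So $\ell_e(k)\le\lambda/2$ for all these edges and all $N<k\le r$, outside an event of probability $Cr^{C\eta}\eu^{-c\lambda}\log r$. If $r_e\ge k$, then $b_e(k)=a\le1$, and hence $\xi_e(k)\le\eu^{\lambda/2}$. For $k\le N$ this bound holds by assumption. This gives (ii) when $K\eta$ is small.

At most $N$ of the excursions $k\le r_e$ cross $e$, since they must be in progress at time $t_{r_e}$. So $\tilde w^j_e(r_e)\le\eu^\lambda$ whenever $r_e\le r$. Apply Lemma~\ref{l:edge} at the stopping time $r_e$, using the smallest $r\ge r_e$ in our sequence, on the $\G_{r_e}$-measurable event that its hypotheses hold. A union bound over the ball costs $Cr^{C\eta}\eu^{-c\lambda}$. For large $K$, all the probabilities excluded so far at scale $r$ add up to at most $Cr^{-\eta}$. For small $\eta$, the factor $\eu^{C\lambda}$ in \eqref{twosided} is at most $(r/2)^\eps$. This gives (iii).

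For (iv), fix $k\ge r_0$, and let $H$ be the graph of the edges crossed by time $t_k$. The weights $\hat w$ used during excursion $k$ lie between $b(k)$ and $\tilde w^{i_k}(k)$. If (i)--(iii) hold, then throughout the excursion:
\begin{itemize}
\item $H$ and the excursion lie in a fixed set of at most $k^\eps$ edges;
\item each edge outside $H$ has been crossed at most $k^\eps$ times by the excursion;
\item each $e\in H$ ends a path from $o$ in $H$, of length at most $k^\eps$, whose edges $f$ satisfy $\hat w_e\le2k^{2\eps}\hat w_f$.
\end{itemize}
We follow the excursion only as long as these three conditions hold. The Markov chain on $H$ with conductances $\hat w$, frozen at any such time, has mean hitting time of $o$ at most
\[
\sum_y\Big(\sum_{e\in H,\,e\ni y}\hat w_e\Big)R_{\rm eff}(o,y)\le4k^{4\eps}
\]
from any starting point.

Let $n=\lceil8k^{4\eps}\rceil$. Call a step \emph{light} if it uses an edge outside $H$ or an edge of current weight at most $n^3$. There are at most $k^\eps(n^3+1+k^\eps)\le Ck^{13\eps}$ light steps.

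Cut the excursion into windows of $n$ steps. Until the first light step of a window, the weights change by a factor at most $1+n^{-2}$. So up to that step the walker can be coupled with the chain frozen at the start of the window, with error probability at most $1/n$. Hence each window contains a light step or a return to $o$ with conditional probability at least $1/4$. The probability that the excursion survives $\lceil k^{14\eps}\rceil$ windows, with the three conditions intact, is therefore at most $\exp(-ck^{14\eps})$. These probabilities are summable, and $n\lceil k^{14\eps}\rceil\le k^{1/10}$.
\end{proof}

The last lemma is a standard estimate on Hellinger processes (see \cite[Chapter V]{JS}). Let $p_t$ and $q_t$ be the conditional laws of the next step of the system under $\PP$ and $\QQ$, and put $h_t=1-\sum\sqrt{p_tq_t}$.

\begin{lemma}\label{l:hell}
If $\QQ(\sum_th_t>\delta)\le\delta$, then $\|\PP-\QQ\|_{TV}\le\delta+2\sqrt{2\delta}$.
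\end{lemma}

\begin{proof}
Let $\tau=\inf\{t:\sum_{s\le t}h_s>\delta\}$, and let $\PP'$ use $p_t$ for $t<\tau$ and $q_t$ afterwards. If $L_t$ is the density of $\PP'$ with respect to $\QQ$ on $\F_t$, then $\sqrt{L_t}/\prod_{s<t\wedge\tau}(1-h_s)$ is a $\QQ$-martingale. Hence $\E_\QQ\sqrt{L_t}\ge1-\delta$, and $\|\PP'-\QQ\|_{TV}\le\sqrt{2\delta}$. Moreover $\|\PP-\PP'\|_{TV}\le\PP'(\tau<\infty)\le\delta+\sqrt{2\delta}$.
\end{proof}

\begin{proof}[Proof of Theorem \ref{th:loc}]
(a) Suppose that (i)--(iii) of Lemma~\ref{l:good} hold. At most $Nt$ excursions start before time $t$, so $|X^i_t|\le\log t$ for large $t$. Let $z_e>0$ be the limit in (iii). For large $t$ and every $e$,
\[
0\le\frac{w^i_e(t)-a}{w^i_o(t)}\le C\,\frac{\bar r_e^{\,\eps}}{r_e}.
\]
By (i), at most $\bar k^\eps$ edges have $r_e\le k$, so the right-hand side is summable over $e$. Also $r_e\ge\eu^{|e|/(2\eta)}$ for all but finitely many $e$, so $\sup_ez_e\eu^{|e|}<\infty$.

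Since $\sum_e(w^i_e(t)-a)=\theta t$, dominated convergence gives
\[
\frac1{\theta t}\sum_j\rho_{ij}\,n^j_e(t)\longrightarrow Z_e:=\frac{z_e}{\sum_fz_f}\qquad\text{for every }i.
\]
The matrix $(\rho_{ij})$ is invertible and has row sums $\theta$, so $n^j_e(t)/t\to Z_e$ for every $j$. Scheff\'e's lemma gives convergence in $\ell^1$. Thus $\mathcal L$ holds, and letting $r_0\to\infty$ proves (a).

(b) We have $h_t\le\sum_ih^i_t$, where $h^i_t$ is the corresponding quantity for the step of walker $i$. If $X^i_t=y$, then, omitting $i$ and $t$,
\begin{equation}\label{hstep}
h^i_t=1-\frac{\sum_{e\ni y}\sqrt{w_e\hat w_e}}{\sqrt{w_y\hat w_y}}
\le\frac{\sum_{e\ni y}(\sqrt{w_e}-\sqrt{\hat w_e})^2}{w_y+\hat w_y}
\le\sum_{e\ni y}\frac{(w_e-\hat w_e)^2}{w_e\,w_y}.
\end{equation}

Fix a large $r_0$. With $\QQ$-probability at least $1-Cr_0a$, the first $r_0$ excursions of every walker have length two. On this event $h_t=0$ at even times $t<2r_0$. At odd times $t<2r_0$ we have $h_t\le Ca$, because under both laws each walker returns to $o$ with probability at least $1-\Delta a$. We assume this event and the conclusions of Lemma~\ref{l:good}, and we bound the remaining sum.

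Suppose that walker $i$ is on excursion $k$. The term $(y,e)$ in \eqref{hstep} vanishes unless $e$ has been crossed, during excursion $k$, by an excursion $k'$ of another walker. In that case (B1) gives
\[
w_y\ge c\,(1+b_y(k)),\qquad w_e\ge c\,(1+b_e(k')).
\]
At times $t\ge2r_0$, both $k$ and $k'$ exceed $r_0$. Let $r=2^mr_0$ be such that $\min(k,k')\in[r,2r)$, and put $n=(4r)^{1/10}$. By (iv), we have $|k-k'|\le Nn$ and both excursions have length at most $n$. In particular $w_e-\hat w_e\le Nn$. It follows that $\sum_{t\ge2r_0}h_t\le\sum_rH_r$, where
\[
H_r=Cn^3\sum_{k,k'}\sum_y\sum_{e\ni y}\frac{\one\{k\text{ visits }y\}}{1+b_y(k)}\cdot\frac{\one\{k'\text{ crosses }e\}}{1+b_e(k')} .
\]
Here $(k,k')$ runs over the pairs with $\min(k,k')\in[r,2r)$ and $0<|k-k'|\le Nn$, and $y$ runs over the ball of radius $2\eta\log(4r)$.

We estimate $\E_\QQ H_r$, with no restriction on the sample point. In each term, condition on all the excursions that precede the later of $k$ and $k'$. By \eqref{hit}, the fraction belonging to the later excursion has conditional mean at most $C/r$. For each earlier excursion there are at most $Nn$ later ones. It remains to sum the fraction belonging to the earlier excursion. Each excursion of a given walker through $y$, or through $e$, raises that walker's weight there by at least $1$. So, for fixed $y$ and $e$, these fractions add up to at most $C\log r$. The ball meets at most $Cr^\eps$ edges. Therefore
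\[
\E_\QQ H_r\le Cn^4\,r^{\eps-1}\log r\le Cr^{-1/2}.
\]
By Markov's inequality, $\sum_rH_r\le r_0^{-1/4}$ outside an event of probability $Cr_0^{-1/4}$.

Altogether, the hypothesis of Lemma~\ref{l:hell} holds with $\delta=Cr_0a+Cr_0^{-c}$. Letting $a\to0$ and then $r_0\to\infty$ proves (b).
\end{proof}

\begin{remark}
The mean-field form of the interaction plays no role in Theorem~\ref{th:loc}, or in the implication (i)$\Rightarrow$(ii) of Theorem~\ref{th:delay}. Their proofs apply to any invertible matrix with $\rho_{ii}=1$ and $0<\rho_{ij}\le1$.
\end{remark}

\begin{remark}
On an infinite graph we do not know whether $\PP(\mathcal L)=1$ for a fixed small $a$. This would follow from Theorem~\ref{th:loc}(a) if $\PP$ were absolutely continuous with respect to $\QQ$. We also leave open whether the criterion of Theorem~\ref{th:delay} holds under $\PP$.
\end{remark}

\end{document}
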